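\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\,\llcorner\,}

\title[Singularities of gradient flows for pointy potentials]{Structure of the singularities of gradient flows for pointy interaction potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35B65, 35Q92, 49Q22, 28A75}

\begin{document}

\begin{abstract}
We study measure solutions of the aggregation equation in $\rd$, $d\ge2$, for a $\lambda$-convex potential with an attractive singularity of order $|x|^\alpha$, $1\le\alpha<2$, at the origin. No symmetry is assumed. We prove that an absolutely continuous datum evolves, outside a countable set of times, into the sum of a density and a purely atomic measure. A smooth solution blows up exactly when the first Dirac mass is born. Afterwards it stays smooth outside a compact, totally disconnected set of dimension at most $2-\alpha$. For arbitrary initial measures and nondegenerate potentials, we determine up to constants the time at which each particle is absorbed by a Dirac mass if $\alpha>1$, and we prove a rectifiability theorem if $\alpha=1$.
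\end{abstract}

\maketitle

\section{Introduction}

A population of particles with law $\mu$ on $\rd$, interacting in pairs through an even potential $W:\rd\to\mathbb R$, carries the energy
\[
\mathcal W(\mu):=\frac12\int_{\rd\times\rd}W(x-y)\,d\mu(x)\,d\mu(y).
\]
The steepest descent of $\mathcal W$ in the Wasserstein metric is the aggregation equation
\begin{equation}\label{main}
\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0,\qquad v_t(x)=-\int_{y\ne x}\nabla W(x-y)\,d\mu_t(y).
\end{equation}
Throughout the paper $d\ge2$ and $1\le\alpha<2$. The even potential $W$ satisfies the following conditions, for some $c_0,C_0>0$ and all $x\neq0$.
\begin{itemize}
\item[\it i)] $W$ is $\lambda$-convex for some $\lambda\in\mathbb R$, that is, $W-\frac\lambda2|\cdot|^2$ is convex.
\item[\it ii)] $W\in C^2(\rd\setminus\{0\})$, and
\[
|\nabla W(x)|\le C_0(|x|^{\alpha-1}+|x|),\qquad |D^2W(x)|\le C_0(1+|x|^{\alpha-2}).
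\]
\item[\it iii)] The singularity at the origin is attractive and of order $\alpha$:
\[
\langle\nabla W(x),x\rangle\ge c_0|x|^\alpha-C_0|x|^2 .
\]
\end{itemize}
The models are $|x|^\alpha/\alpha$ and the Morse potential $1-e^{-|x|}$. Anisotropy and repulsion at long range are allowed. Some statements also use one of two nondegeneracy conditions, required for every unit vector $e$.
\begin{itemize}
\item[\it iv)] $\alpha>1$ and $\langle D^2W(x)e,e\rangle\ge c_0|x|^{\alpha-2}-C_0$.
\item[\it v)] $\alpha=1$ and $\langle D^2W(x)e,e\rangle\ge c_0|x\wedge e|^2|x|^{-3}-C_0$.
\end{itemize}
Here $|x\wedge e|^2=|x|^2|e|^2-\langle x,e\rangle^2$. Each of the models satisfies one of these two conditions.

Two theories are available for \eqref{main}. The first concerns densities. The equation is locally well posed in $L^p$ for
\[
p>p_c:=\frac{d}{d+\alpha-2},
\]
see \cite{BLR}, and for attractive potentials bounded solutions blow up in finite time \cite{BCL}. The second concerns measures. Building on \cite{AGS}, Carrillo, Di Francesco, Figalli, Laurent and Slep\v cev \cite{CDFLS} constructed a unique global gradient flow solution for every initial measure with finite second moment. For attractive potentials they showed that compactly supported solutions end up, in finite time, in a single Dirac mass. Carrillo, Lisini and Mainini \cite{CLM} extended the well-posedness theory to potentials with many points of non-differentiability, and a characteristic flow was constructed in \cite{CJLV}.

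These results do not describe the solution between the first blow-up and the final collapse. The computations of Huang and Bertozzi \cite{HB} show a blow-up that carries no mass, so it is not clear that a Dirac mass must follow. Nor is it clear whether mass can gather on curves, surfaces or Cantor sets. For the Newtonian potential, which is not $\lambda$-convex, it does gather on sets of positive dimension \cite{BLL,HL}.

To our knowledge, these questions have been answered only in symmetric situations. Bertozzi, Garnett and Laurent \cite{BGL} proved that a radially decreasing solution is always a Dirac mass at the origin plus a decreasing density, and they conjectured that such solutions describe general singularities locally. Radial data that concentrate mass instantaneously were found in \cite{BLR,D,BGL}. On the line, for $W=|x|$, the equation reduces to the Burgers equation \cite{BCDP,JV}. In that case the $SBV$ regularity theorem of Ambrosio and De Lellis \cite{ADL} excludes a Cantor part outside a countable set of times. The proof uses the entropy inequality of Ole\u\i nik and straight characteristics, and neither is available for \eqref{main} when $d\geq 2$.

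\subsection*{The main results}
We answer both questions for general data. The main theorem is the following.

\emph{Let $W$ satisfy i), ii), iii) and let $\mu_0$ be absolutely continuous. Then, for every $t$ outside an at most countable set,
\[
\mu_t=\rho_t\LL^d+\sum_i m_i(t)\,\delta_{x_i(t)},\qquad \rho_t\in L^1(\rd).
\]
A singular continuous part, if present at some time, is purely atomic at all later times.}

If the datum is compactly supported and belongs to $L^p$ with $p>p_c$, we also obtain a partial regularity theorem. The singular set of the solution is the closure of the set of its atoms in space-time. Its time sections are totally disconnected and have dimension at most $2-\alpha$. Away from it the solution is locally in $L^p$, and it is smooth in space for smooth data and potentials. In particular, \emph{the blow-up time of the $L^p$ theory is the time at which the first Dirac mass is born}. This time depends continuously on the datum.

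For arbitrary initial measures the picture depends on $\alpha$. Under {\it iv)}, the time a particle needs to reach a Dirac mass is comparable to the reciprocal of the Riesz potential $\int|x-y|^{\alpha-2}d\mu_0(y)$ at its starting point. This gives a necessary and sufficient condition for instantaneous concentration, and the blow-up rate $\|Dv_t\|_\infty\asymp(T^*-t)^{-1}$. Under {\it v)}, one-dimensional concentrations that are present initially can survive, and we prove that the flow makes them rectifiable. The precise statements are in Section \ref{sec:flow}.

We make no claim about the shape of the blow-up profile. We also leave open whether a singular continuous part can actually appear, at an exceptional time, from an absolutely continuous datum.

\subsection*{The lifetime of a particle}
The proofs follow a single particle up to the time $\tau$ at which it joins a Dirac mass. We first show that, before this time, the ball of radius $r$ around the particle contains a mass of order at most $r^{2-\alpha}/\min\{1,\tau-t\}$. This inequality replaces that of Ole\u\i nik. It comes from the decay of $\iint|x-y|^{2-\alpha}$ on subpopulations, a quantity that acts like Glimm's interaction functional \cite{G}.

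The inequality is scale invariant. It makes the velocity only log-Lipschitz at the particle, so that, as in Yudovich's theory \cite{Y}, the flow could lose H\"older regularity and compress mass onto fractal sets. The second step rules this out. During a fixed fraction of the remaining lifetime, the loss is too small to bring the local dimension of the measure down to $2-\alpha$. The velocity is therefore Lipschitz at the particle, there was no loss at all, and the argument can be restarted. The count of exceptional times is then done as in \cite{ADL}.

\subsection*{Plan of the paper}
Section \ref{sec:flow} recalls the gradient flow solution and its characteristics, and states the results. Section \ref{sec:life} contains the estimates along a trajectory. Section \ref{sec:ac} applies them to absolutely continuous data, and Section \ref{sec:meas} to arbitrary measures. Section \ref{sec:ex} gives examples on the sharpness of the hypotheses. Higher regularity is proved in the Appendix.

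\section{Gradient flow solutions and the absorption time}\label{sec:flow}

\subsection{The characteristic flow}
We write $\PP_2(\rd)$ for the probability measures with finite second moment, $d_W$ for the quadratic Wasserstein distance, $f_\#\mu$ for a push-forward, and $\mu\res E$ for a restriction. We set $\nabla W(0):=0$, which is a subgradient of $W$ at the origin because $W$ is even. We also set
\[
\gamma:=2-\alpha\in(0,1],\qquad \Lambda:=\max\{-\lambda,C_0\}.
\]
Unless otherwise stated, the positive constants $c$ and $C$ depend only on $d,\alpha,\lambda,c_0,C_0$.

\begin{theorem}[\cite{CDFLS}; see also {\cite[Section 2]{CLM}}]\label{wp}
For every $\mu_0\in\PP_2(\rd)$ there is a unique locally absolutely continuous curve $t\mapsto\mu_t\in\PP_2(\rd)$ that starts at $\mu_0$ and solves \eqref{main} in the sense of distributions, with $\int_0^T\|v_t\|_{L^2(\mu_t)}^2dt<\infty$ for all $T$. It is the gradient flow of $\mathcal W$. Any two solutions satisfy $d_W(\mu_t,\nu_t)\le e^{Ct}d_W(\mu_0,\nu_0)$.
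\end{theorem}

The next statement is essentially contained in \cite{CJLV} for Lipschitz potentials. We include a proof because we need it for every starting point.

\begin{pro}\label{flow}
There are maps $X_{s,t}:\rd\to\rd$, $0\le s\le t$, with Lipschitz constant $e^{\Lambda(t-s)}$, such that $X_t:=X_{0,t}$ has the following properties.
\begin{itemize}
\item[\rm(a)] $X_0$ is the identity, $X_t=X_{s,t}\circ X_s$, and $\mu_t=(X_t)_\#\mu_0$.
\item[\rm(b)] For every $a\in\rd$ the curve $t\mapsto X_t(a)$ is locally Lipschitz, and $\frac d{dt}X_t(a)=v_t(X_t(a))$ for a.e.\ $t$.
\item[\rm(c)] $X_t$ is onto, and $|a|\le C_T(1+|X_t(a)|)$ for $t\le T$, with $C_T$ depending on $T$ and on the solution.
\item[\rm(d)] If $\mu_0^n\to\mu_0$ in $\PP_2(\rd)$ and $a_n\to a$, the corresponding flows satisfy $X^n_t(a_n)\to X_t(a)$.
\end{itemize}
\end{pro}

\begin{proof}
The function $P_t(x):=W*\mu_t(x)$ is continuous in $(t,x)$ and $(-\Lambda)$-convex in $x$. Its subdifferential is upper semicontinuous in $(t,x)$, has nonempty compact convex values, and grows at most linearly in $x$. Hence the inclusion $\dot x\in-\partial P_t(x)$ has solutions forward and backward in time from every point \cite[\S7]{F}. By monotonicity, any two solutions satisfy $|x(t)-y(t)|\le e^{\Lambda(t-s)}|x(s)-y(s)|$ for $s\le t$. This defines $X_{s,t}$. Backward solvability and Gronwall's lemma give (c). In (d), we have $P^n\to P$ locally uniformly, so every limit of the curves $X^n_t(a_n)$ solves the inclusion and equals $X_t(a)$.

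Integrating the subgradient inequality for $W$ gives $v_t(x)\in-\partial P_t(x)$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, $\mu_t$ is the time marginal of a measure on integral curves of $v$. These curves solve the inclusion. This proves (a), and it proves (b) for $\mu_0$-a.e.\ $a$.

Now let $a$ be arbitrary. If $\mu_t(\{X_t(a)\})=0$, then $P_t$ is differentiable at $X_t(a)$, and the inclusion reduces to the equation in (b). If $\mu_s(\{X_s(a)\})>0$, then after time $s$ the trajectory of $a$ coincides with the trajectories of a set of positive $\mu_0$-measure, and one of these satisfies (b). Thus (b) holds for all $a$.
\end{proof}

By (a), the mass $\mu_t(\{X_t(a)\})$ is nondecreasing in $t$.

\begin{defi}[\textbf{Absorption time and Riesz potential}]
For $a,x\in\rd$ we set
\[
\tau(a):=\inf\{t\ge0:\mu_t(\{X_t(a)\})>0\}\in[0,\infty],\qquad U_t(x):=\int_{\rd}|x-y|^{-\gamma}\,d\mu_t(y).
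\]
For $t\le\tau(a)$ we write $h_t(a):=\min\{1,\tau(a)-t\}$.
\end{defi}

Thus $X_t(a)$ is an atom of $\mu_t$ for every $t>\tau(a)$, and it is not an atom for any $t<\tau(a)$.

\subsection{Statement of the results}
Conditions {\it i), ii), iii)} are assumed everywhere.

\begin{theorem}[\textbf{Structure of the solution}]\label{structure}
Let $\mu_0\ll\LL^d$. For every $t\ge0$ the absolutely continuous part of $\mu_t$ is $(X_t)_\#(\mu_0\res\{\tau>t\})$. For every $t'>t$, the map $X_{t,t'}$ sends the singular part of $\mu_t$ to a purely atomic measure. The singular continuous parts $\mu^{sc}_t$ satisfy
\[
\sum_{t\ge0}\mu_t^{sc}(\rd)\le1 .
\]
In particular, $\mu_t^{sc}=0$ outside an at most countable set of times.
\end{theorem}

\begin{theorem}[\textbf{Partial regularity}]\label{partial}
Let $\mu_0=\rho_0\LL^d$, where $\rho_0\in L^p(\rd)$ has compact support and $p_c<p\le\infty$. Let $\Sigma$ be the closure in $[0,\infty)\times\rd$ of $\{(t,x):\mu_t(\{x\})>0\}$, and let $\Sigma_t$ be its section at time $t$.
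\begin{itemize}
\item[\rm(a)] The function $\tau:\rd\to(0,\infty]$ is continuous, and $\Sigma_t=X_t(\{\tau\le t\})=\{U_t=\infty\}$.
\item[\rm(b)] $\Sigma_t$ is compact and totally disconnected, and its Hausdorff dimension is at most $2-\alpha$. For every $t'>t$, the set $X_{t,t'}(\Sigma_t)$ consists of finitely many atoms of $\mu_{t'}$.
\item[\rm(c)] $X_t$ is a locally bi-Lipschitz homeomorphism from $\{\tau>t\}$ onto $\rd\setminus\Sigma_t$. Outside $\Sigma$, the solution has a density $\rho_t$ that is locally in $L^\infty_tL^p_x$.
\item[\rm(d)] Assume in addition that $\rho_0\in C_c^\infty(\rd)$, that $W\in C^\infty(\rd\setminus\{0\})$, and that $|x|^{3-\alpha}|D^3W(x)|$ is bounded near the origin. Then $\rho_t\in C^\infty(\rd\setminus\Sigma_t)$ for every $t$.
\end{itemize}
\end{theorem}

\begin{coro}[\textbf{Blow-up and concentration}]\label{blowup}
In the setting of {\rm Theorem \ref{partial}}, let $T^*:=\inf\tau\in(0,\infty]$. The solution is bounded in $L^p(\rd)$ on compact subintervals of $[0,T^*)$, and it has an atom at every time $t>T^*$. If $T^*<\infty$, then for $t<T^*$ close to $T^*$
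\[
\frac{c}{T^*-t}\le\|\rho_t\|_{L^p}\le\exp\big(C(T^*-t)^{-C}\big),
\]
with constants that may depend on $p$ and $\rho_0$. If also iv) holds, then for these $t$
\[
\frac c{T^*-t}\le\|Dv_t\|_{L^\infty}\le\frac C{T^*-t}.
\]
Finally, $T^*$ is continuous under narrow convergence of data with uniformly bounded supports and $L^p$ norms.
\end{coro}

The last two theorems hold for every $\mu_0\in\PP_2(\rd)$.

\begin{theorem}[\textbf{Lifetime formula}]\label{lifetime}
Assume iv). For all $a\in\rd$ and $t\le\tau(a)$,
\begin{equation}\label{twosided}
\frac c{1+U_t(X_t(a))}\le\min\{1,\tau(a)-t\}\le\frac C{1+U_t(X_t(a))}.
\end{equation}
Moreover, $|X_t(b)-X_t(a)|\ge e^{-Ct}h_t(a)^C|b-a|$ for all $b\in\rd$. The solution has no atoms for a short time if and only if $U_0$ is bounded. It is purely atomic at all positive times if and only if $U_0=\infty$ $\mu_0$-a.e. For $W=|x|^\alpha/\alpha$ one has $c/U_0\le\tau\le C/U_0$ on $\rd$.
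\end{theorem}

\begin{theorem}[\textbf{Rectifiability}]\label{rect}
Assume v). For every $t$ outside an at most countable set,
\[
\mu_t=\sum_im_i(t)\delta_{x_i(t)}+\theta_t\,\HH^1\res\Gamma_t+\nu_t ,
\]
where $\Gamma_t$ is countably $\HH^1$-rectifiable, $\theta_t\ge0$, and the measure $\nu_t$ vanishes on every set of finite $\HH^1$-measure.
\end{theorem}

In particular, under {\it v)}, a datum carried by a set of finite length consists of atoms and a rectifiable measure at all but countably many times, even if that set is purely unrectifiable.

\section{Estimates along a trajectory}\label{sec:life}

In this section $\mu_0\in\PP_2(\rd)$ is arbitrary. The potential $\widetilde W:=W+\frac\Lambda2|\cdot|^2$ is convex. Its gradient $F:=\nabla\widetilde W$ is odd and monotone, and $\langle F(x),x\rangle\ge c_0|x|^\alpha$. Define
\[
\Theta(x,y,z):=\langle F(x-z)-F(y-z),x-y\rangle\ge0,\qquad r_{ab}(t):=|X_t(a)-X_t(b)|.
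\]
By Proposition \ref{flow}, for a.e.\ $t$ such that $r_{ab}(t)>0$,
\begin{equation}\label{dist}
\dot r_{ab}=\Lambda r_{ab}-\frac1{r_{ab}}\int_{\rd}\Theta(X_t(a),X_t(b),z)\,d\mu_t(z).
\end{equation}
Once $r_{ab}$ vanishes, it remains zero.

\begin{lem}\label{theta}
For all $x,y,z\in\rd$,
\begin{equation}\label{cyclic}
\Theta(x,y,z)+\Theta(y,z,x)+\Theta(z,x,y)\ge c_0\,(\operatorname{diam}\{x,y,z\})^\alpha .
\end{equation}
If $x\ne y$ and $M:=\max\{|x-y|,|x-z|\}$, then
\begin{align}
\Theta(x,y,z)&\le C|x-y|^2(1+M^{-\gamma}),\label{upper}\\
\Theta(x,y,z)&\ge c|x-y|^2M^{-\gamma}&&\text{under iv)},\label{lower4}\\
\Theta(x,y,z)&\ge c|(x-z)\wedge(x-y)|^2M^{-3}&&\text{under v)}.\label{lower5}
\end{align}
\end{lem}

\begin{proof}
Since $F$ is odd, the left side of \eqref{cyclic} equals the sum of $\langle F(\xi),\xi\rangle$ over the three sides $\xi=x-y$, $y-z$, $z-x$. This proves \eqref{cyclic}.

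Let $\xi_s:=x-z+s(y-x)$ for $s\in[0,1]$. If $|x-z|\ge2|x-y|$, then $|\xi_s|\ge M/2$, and \eqref{upper} follows from the bound on $D^2W$. Otherwise $|\xi_0|,|\xi_1|\le3|x-y|$ and $M\le2|x-y|$, and it follows from the bound on $\nabla W$.

The function $s\mapsto\langle F(\xi_s),y-x\rangle$ is nondecreasing, so
\[
\Theta(x,y,z)\ge\int_0^1\langle D^2\widetilde W(\xi_s)(x-y),x-y\rangle\,ds .
\]
We have $|\xi_s|\le2M$ and $\xi_s\wedge(x-y)=(x-z)\wedge(x-y)$. Since $\Lambda\ge C_0$, we obtain \eqref{lower4} and \eqref{lower5}.
\end{proof}

We record two consequences of \eqref{dist}, valid while $r_{ab}>0$. The first uses \eqref{upper}, and the second uses $\gamma-2=-\alpha$:
\begin{gather}
\dot r_{ab}\ge-Cr_{ab}\Big(1+\int_{\rd}\max\{r_{ab},|X_t(a)-z|\}^{-\gamma}\,d\mu_t(z)\Big),\label{slow}\\
\frac d{dt}\big(e^{-\gamma\Lambda t}r_{ab}^\gamma\big)=-\gamma e^{-\gamma\Lambda t}\,r_{ab}^{-\alpha}\int_{\rd}\Theta(X_t(a),X_t(b),z)\,d\mu_t(z).\label{power}
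\end{gather}

\begin{lem}[\textbf{Capture by an atom}]\label{capture}
Let $c_1:=\gamma c_0e^{-\Lambda}$ and $0<h\le1$. If $\mu_s(\{X_s(b)\})\ge m>0$ and $r_{ab}(s)^\gamma\le c_1mh$, then $X_{s+h}(a)=X_{s+h}(b)$. Consequently, for every $t$ the set $\{\tau<t\}$ is open and $X_t$ is locally constant on it.
\end{lem}

\begin{proof}
For $t\ge s$ the point $X_t(b)$ carries a mass at least $m$, and $\Theta(x,y,y)\ge c_0|x-y|^\alpha$. By \eqref{power}, the derivative of $e^{-\gamma\Lambda(t-s)}r_{ab}^\gamma$ is at most $-c_1m$ on $[s,s+h]$, as long as $r_{ab}>0$. Hence $r_{ab}(s+h)=0$.

If $\tau(b)<t$, choose $s>\tau(b)$ and $h$ with $s+h<t$. By the first assertion, all points near $b$ have joined the atom $X_{s+h}(b)$ at time $s+h$.
\end{proof}

In particular $\tau$ is a Borel function. The next estimate replaces Ole\u\i nik's inequality.

\begin{pro}\label{morrey}
There is a constant $C_1$ such that, for all $a\in\rd$, $t<\tau(a)$ and $r>0$,
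\[
\mu_t\big(\overline{B}_r(X_t(a))\big)\le\frac{C_1r^\gamma}{h_t(a)} .
\]
\end{pro}

\begin{proof}
Let $E:=\{b:r_{ab}(t)\le r\}$, $m:=\mu_0(E)$ and $h:=h_t(a)/3$. We may assume $m>0$, and we must show that $mh\le Cr^\gamma$. Put $\eta_s:=(X_s)_\#(\mu_0\res E)$, so that $\eta_s\le\mu_s$.

Suppose first that $\eta_{t+h}$ has an atom of mass at least $m/2$. It is located at $X_{t+h}(b)$ for some $b\in E$. Since $t+2h<\tau(a)$, Lemma \ref{capture} forces
\[
c_1mh/2<r_{ab}(t+h)^\gamma\le e^{\Lambda}r^\gamma ,
\]
as required.

Otherwise all atoms of $\eta_s$ have mass less than $m/2$, for every $s\in[t,t+h]$. Apply \eqref{power} to a pair $b,b'\in E$, for which $r_{bb'}(t)\le2r$. Since $\Theta\ge0$, we may replace $\mu_s$ by $\eta_s$ in the integral, at the cost of an inequality. Integrating in $s$, $b$ and $b'$ gives
\begin{equation}\label{glimm}
\gamma e^{-\Lambda}\int_t^{t+h}\iiint\frac{\Theta(x,y,z)}{|x-y|^\alpha}\,d\eta_s(x)\,d\eta_s(y)\,d\eta_s(z)\,ds\le(2r)^\gamma m^2 ,
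\end{equation}
where the integrand is zero for $x=y$. By \eqref{cyclic}, the average of the integrand over the cyclic permutations of $(x,y,z)$ is at least $c_0/3$, unless $x=y=z$. The measure of $\{x=y=z\}$ is the sum of the cubes of the masses of the atoms of $\eta_s$, which is at most $m^3/4$. The triple integral is therefore at least $c_0m^3/4$, and \eqref{glimm} gives $mh\le Cr^\gamma$.
\end{proof}

In the opposite direction, a particle at which the Riesz potential is finite survives for a definite time.

\begin{pro}\label{survive}
If $U_t(X_t(a))<\infty$, then $\tau(a)\ge t+c/(1+U_t(X_t(a)))$.
\end{pro}

\begin{proof}
For $\eps>0$ let
\begin{equation}\label{ueps}
u_\eps(s):=\int_{\rd}\max\{r_{ab}(s),\eps\}^{-\gamma}\,d\mu_0(b).
\end{equation}
By \eqref{dist} and \eqref{upper}, the integrand is Lipschitz in $s$, uniformly in $b$. Its derivative vanishes for a.e.\ $s$ such that $r_{ab}(s)\le\eps$. Where $r_{ab}>\eps$, inequality \eqref{slow} gives $\dot r_{ab}\ge-Cr_{ab}(1+u_\eps)$. Therefore $\dot u_\eps\le C(1+u_\eps)^2$.

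Let $A:=1+U_t(X_t(a))$. It follows that $1+u_\eps(s)\le2A$ for $t\le s\le t+c/A$. Letting $\eps\to0$, we find $U_s(X_s(a))<\infty$ for these $s$. Hence $X_s(a)$ is not an atom.
\end{proof}

We come to the central estimate. It says that the flow does not degenerate at a particle before that particle is absorbed. For a fixed exponent $\kappa>\gamma$, set
\[
K_t(a):=e+\sup_{r>0}r^{-\kappa}\mu_t(B_r(X_t(a))).
\]

\begin{theorem}\label{key}
Let $K_0(a)<\infty$ and $t<\tau(a)$. Then
\begin{equation}\label{keyest}
U_t(X_t(a))\le L\qquad\text{and}\qquad|X_t(b)-X_t(a)|\ge e^{-L}|b-a|\quad\text{for all }b\in\rd ,
\end{equation}
where $L:=Ce^{Ct}h_t(a)^{-C}\log K_0(a)$ and $C$ also depends on $\kappa$. In particular $\mu_t(B_r(X_t(a)))\le K_0(a)e^{\kappa L}r^\kappa$ for all $r>0$.
\end{theorem}

\begin{proof}
Write $m_t(r):=\mu_t(B_r(X_t(a)))$. For every $r\ge0$,
\begin{equation}\label{cake}
\int_{\rd}\max\{r,|X_t(a)-z|\}^{-\gamma}\,d\mu_t(z)=\gamma\int_r^\infty m_t(\varrho)\,\varrho^{-\gamma-1}\,d\varrho .
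\end{equation}
Fix a time $s<\tau(a)$ at which $K:=K_s(a)$ is finite, and put $h:=h_s(a)$.

\emph{Step 1: a H\"older estimate.} For $t\in[s,s+h/2]$, Proposition \ref{morrey} gives
\begin{equation}\label{crit}
m_t(r)\le2C_1r^\gamma/h .
\end{equation}
Hence \eqref{cake} is at most $1+2C_1h^{-1}\log^+(1/r)$. By \eqref{slow}, the function $\ell_b:=1+\log^+(1/r_{ab})$ satisfies
\[
\dot\ell_b\le C_2h^{-1}\ell_b
\]
whenever it is finite. The constant $C_2$ does not depend on $K$.

Let $\beta:=(\kappa+\gamma)/2$, and choose $\theta\in(0,1/2]$ such that $e^{C_2\theta}\le\kappa/\beta$. Then $\ell_b(s)\ge(\beta/\kappa)\ell_b(t)$ for $t\in I:=[s,s+\theta h]$. If $r_{ab}(t)<r\le e^{-\kappa/\beta}$, this gives $\ell_b(s)>(\beta/\kappa)\log(1/r)\ge1$, and so $r_{ab}(s)<er^{\beta/\kappa}$. Therefore
\begin{equation}\label{subcrit}
m_t(r)\le m_s(er^{\beta/\kappa})\le e^\kappa Kr^\beta\qquad\text{for }t\in I,\ r\le e^{-\kappa/\beta}.
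\end{equation}

\emph{Step 2: a Lipschitz estimate.} Let $r_*:=e^{-\kappa/\beta}K^{-1/(\beta-\gamma)}$. In \eqref{cake} with $r=0$, use \eqref{subcrit} on $(0,r_*)$, use \eqref{crit} on $(r_*,1)$, and use $m_t\le1$ on $(1,\infty)$. Since $\beta>\gamma$ and $\log K\ge1$,
\begin{equation}\label{ubound}
U_t(X_t(a))\le CKr_*^{\beta-\gamma}+2C_1h^{-1}\log(1/r_*)+1\le Ch^{-1}\log K\qquad\text{for }t\in I .
\end{equation}
We insert this bound in \eqref{slow} and integrate over a time at most $\theta h$. For all $b$ and all $t\in I$, we obtain
\begin{equation}\label{step}
r_{ab}(t)\ge K^{-C}r_{ab}(s).
\end{equation}
Thus $m_t(r)\le m_s(K^Cr)$, and the exponent $\kappa$ is recovered:
\begin{equation}\label{restart}
\log K_t(a)\le C_3\log K_s(a)\qquad\text{for }t\in I,
\end{equation}
with a constant $C_3\ge2$.

\emph{Step 3: iteration.} Let $s_0:=0$ and $s_{j+1}:=s_j+\theta h_{s_j}(a)$. Each step either has length $\theta$ or multiplies the remaining time $\tau(a)-s_j\le1$ by $1-\theta$. Hence a given $t<\tau(a)$ lies in an interval $[s_n,s_{n+1})$ with
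\[
n\le C\big(1+t+\log(1/h_t(a))\big).
\]
By \eqref{restart}, $\log K_{s_j}(a)\le C_3^j\log K_0(a)$. We multiply the inequalities \eqref{step} over the steps $j=0,\dots,n$, and apply \eqref{ubound} at the last one, noting that $h_{s_n}(a)\ge h_t(a)$. Since $C_3^n\le Ce^{Ct}h_t(a)^{-C}$, this proves \eqref{keyest}. The last assertion follows from $m_t(r)\le m_0(e^Lr)$.
\end{proof}

\section{The absolutely continuous case}\label{sec:ac}

\subsection{Absence of a singular continuous part}

\begin{proof}[\textbf{Proof of Theorem \ref{structure}}]
Take $\kappa=d$, which exceeds $\gamma$. The Hardy--Littlewood maximal function of $\mu_0$ is finite $\LL^d$-a.e., so $K_0(a)<\infty$ for $\mu_0$-a.e.\ $a$. Split $\mu_t$ as
\[
\mu_t=(X_t)_\#(\mu_0\res\{\tau>t\})+(X_t)_\#(\mu_0\res\{\tau=t\})+(X_t)_\#(\mu_0\res\{\tau<t\}).
\]
By Theorem \ref{key}, the first term is concentrated on points $x$ with $\sup_rr^{-d}\mu_t(B_r(x))<\infty$. It is therefore absolutely continuous, by the differentiation theorem \cite[Theorem 2.12]{M}.

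By Proposition \ref{survive}, the other two terms are concentrated on $\{U_t=\infty\}$. This set is Lebesgue negligible, because $|x|^{-\gamma}$ is locally integrable. These two terms thus form the singular part of $\mu_t$. For $t'>t$, the map $X_{t,t'}$ sends them to $(X_{t'})_\#(\mu_0\res\{\tau\le t\})$, which is concentrated on the atoms of $\mu_{t'}$.

The third term is already purely atomic. Hence $\mu_t^{sc}(\rd)\le\mu_0(\{\tau=t\})$, and the sets $\{\tau=t\}$ are disjoint.
\end{proof}

\begin{remark}\rm
The same argument applies to singular data. Suppose that $\mu_0$-a.e.\ point satisfies $K_0(a)<\infty$ for some $\kappa>2-\alpha$. By \eqref{keyest}, the part of $\mu_t$ that has not been absorbed is a countable sum of bi-Lipschitz images of pieces of $\mu_0$. Its dimension is therefore unchanged.
\end{remark}

\subsection{The singular set}
Let $p>p_c$ and $\kappa:=d(1-1/p)$, so that $\kappa>\gamma$. If $\mu_0=\rho_0\LL^d$, H\"older's inequality gives
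\begin{equation}\label{holder}
\sup_aK_0(a)+\sup_xU_0(x)\le C_p(1+\|\rho_0\|_{L^p}).
\end{equation}

\begin{lem}\label{continuity}
Let $\mu_0^n\to\mu_0$ in $\PP_2(\rd)$, with densities bounded in $L^p$, and let $a_n\to a$. Then the absorption times satisfy $\tau^n(a_n)\to\tau(a)$ in $(0,\infty]$.
\end{lem}

\begin{proof}
For each $t$ we have $\mu_t^n\to\mu_t$ and $X_t^n(a_n)\to X_t(a)$.

Let $t>\tau(a)$ and $m:=\mu_t(\{X_t(a)\})>0$. For any $r>0$ and large $n$, we have $\mu_t^n(B_r(X^n_t(a_n)))\ge m/2$. By Proposition \ref{morrey}, $\min\{1,\tau^n(a_n)-t\}\le2C_1r^\gamma/m$. Letting $r\to0$ and then $t\downarrow\tau(a)$, we get $\limsup_n\tau^n(a_n)\le\tau(a)$.

Suppose now that $\tau^n(a_n)\to T<\tau(a)$ along a subsequence. By \eqref{holder} and Proposition \ref{survive}, $T>0$. By Theorem \ref{key}, $A:=\sup_{t\le T}U_t(X_t(a))$ is finite. Fix $t<T$. Theorem \ref{key} also gives $\mu^n_t(B_r(X_t^n(a_n)))\le K'r^\kappa$ for large $n$, with $K'$ independent of $n$ and $r$. The contribution of a ball of radius $\eps$ to $U_t^n(X_t^n(a_n))$ is thus $O(\eps^{\kappa-\gamma})$, uniformly in $n$. Narrow convergence then gives
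\[
\limsup_nU^n_t(X^n_t(a_n))\le U_t(X_t(a))\le A .
\]
By Proposition \ref{survive}, $T\ge t+c/(1+A)$. This is false for $t$ close to $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{partial}}]
(a) Continuity and positivity of $\tau$ follow from Lemma \ref{continuity}. By Proposition \ref{flow}, the map $(t,a)\mapsto(t,X_t(a))$ is continuous, proper and onto. The image $\Sigma'$ of the closed set $\{(t,a):\tau(a)\le t\}$ is therefore closed, and it contains all the atoms. Each of its points $(t,X_t(a))$ is the limit of the atoms $(t',X_{t'}(a))$ as $t'\downarrow t$. Hence $\Sigma'=\Sigma$. By Proposition \ref{survive} and Theorem \ref{key},
\begin{equation}\label{equiv}
U_t(X_t(a))=\infty\quad\Longleftrightarrow\quad\tau(a)\le t .
\end{equation}
Since $X_t$ is onto, $\Sigma_t=\{U_t=\infty\}$.

(b) The closed set $\Sigma_t$ lies in the support of $\mu_t$, so it is compact. By \eqref{equiv}, the set $\{\tau\le t\}=X_t^{-1}(\Sigma_t)$ is compact too. For $t'>t$, Lemma \ref{capture} shows that $X_{t'}$ is locally constant on it. Hence $X_{t,t'}(\Sigma_t)$ is a finite set of atoms.

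A connected subset of $\Sigma_t$ is thus mapped to a single point by $X_{t,t'}$. Letting $t'\downarrow t$, we see that it is itself a point.

If $\dim\Sigma_t>\gamma$, Frostman's lemma \cite[Theorem 8.8]{M} gives a probability measure $\nu$ on $\Sigma_t$ for which $\int|x-y|^{-\gamma}d\nu(x)$ is bounded in $y$. Then $\int U_t\,d\nu<\infty$ by Fubini's theorem, which contradicts (a).

(c) By \eqref{equiv} and \eqref{keyest}, $X_t$ is a bijection from $\{\tau>t\}$ onto $\rd\setminus\Sigma_t$. Let $Q$ be a compact subset of the complement of $\Sigma$. The set of $(t,a)$ such that $(t,X_t(a))\in Q$ is compact, so $h_t(a)$ is bounded below on it. Hence \eqref{keyest} holds there with a single constant $L$. This proves the local bi-Lipschitz property. It also gives $|\det DX_t|\ge e^{-dL}$ a.e.\ on $X_t^{-1}(Q_t)$, where $Q_t$ is the section of $Q$. By the area formula, $\mu_t$ has the density $\rho_t=(\rho_0/|\det DX_t|)\circ X_t^{-1}$ on $Q_t$, and
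\begin{equation}\label{lp}
\|\rho_t\|_{L^p(Q_t)}\le e^{dL}\|\rho_0\|_{L^p}.
\end{equation}

Statement (d) is proved in the Appendix.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{blowup}}]
Every atom is formed from mass that starts in the support of $\mu_0$. Hence $T^*$ is the minimum of $\tau$ on any closed ball that contains this support. In particular $T^*>0$, and the continuity of $T^*$ follows from Lemma \ref{continuity}. The existence of atoms for $t>T^*$ is the definition of $T^*$.

For $t<T^*$ we have $h_t(a)\ge\min\{1,T^*-t\}$ for all $a$. So \eqref{lp} holds on all of $\rd$ with the constant of Theorem \ref{key}, and this gives the upper bounds in $L^p$. Proposition \ref{survive}, applied at a minimum point of $\tau$, gives
\[
\frac c{T^*-t}\le1+\|U_t\|_{L^\infty}\le C_p(1+\|\rho_t\|_{L^p}),
\]
which yields the lower bound.

Under {\it iv)}, we have $|Dv_t|\le C(1+U_t)$ and $-\operatorname{div}v_t\ge cU_t-C$. The estimate for $Dv_t$ then follows from the preceding inequality and from \eqref{twosided}, which is proved independently in the next section.
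\end{proof}

\section{Arbitrary initial measures}\label{sec:meas}

\subsection{The case $\alpha>1$}
Under {\it iv)}, the differential inequality of Proposition \ref{survive} can be reversed.

\begin{proof}[\textbf{Proof of Theorem \ref{lifetime}}]
The first inequality in \eqref{twosided} is Proposition \ref{survive}. For the second, we may assume $t<\tau(a)$. Put $h:=h_t(a)$, let $u_\eps$ be given by \eqref{ueps}, and set
\[
w_\eps(s):=\int_{\{b:\,r_{ab}(s)>\eps\}}r_{ab}(s)^{-\gamma}\,d\mu_0(b).
\]
By Proposition \ref{morrey}, $0\le u_\eps-w_\eps\le2C_1/h$ on $[t,t+h/2]$. By \eqref{dist} and \eqref{lower4},
\[
\dot u_\eps\ge-\gamma\Lambda w_\eps+c\iint_{\{r_{ab}>\eps,\ r_{ab'}>\eps\}}r_{ab}^{-\gamma}\max\{r_{ab},r_{ab'}\}^{-\gamma}\,d\mu_0(b)\,d\mu_0(b').
\]
The part of the double integral where $r_{ab'}\ge r_{ab}$ is at least $w_\eps^2/2$, by symmetry. Hence there are constants $c'$ and $C'$ such that $\dot u_\eps\ge c'u_\eps^2$ on $[t,t+h/2]$ whenever $u_\eps\ge C'/h$. If $u_\eps(t)>\max\{C',2/c'\}/h$, then $u_\eps$ would blow up before time $t+h/2$. This is impossible, since $u_\eps\le\eps^{-\gamma}$. Letting $\eps\to0$, we get $U_t(X_t(a))\le C/h$, and \eqref{twosided} is proved.

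Now \eqref{slow} gives $\dot r_{ab}\ge-Cr_{ab}/h_t(a)$. Since $\int_0^tds/h_s(a)\le t+\log(1/h_t(a))$, the lower bound on $r_{ab}$ follows.

The solution has no atoms for a short time if and only if $\inf\tau>0$. It is purely atomic at all positive times if and only if $\tau=0$ $\mu_0$-a.e. The two criteria therefore follow from \eqref{twosided} at $t=0$.

Finally, let $W=|x|^\alpha/\alpha$. Dilating the datum by a factor $R$ multiplies $\tau$ by $R^\gamma$ and $U_0$ by $R^{-\gamma}$. Thus \eqref{twosided} says that $\min\{R^{-\gamma},\tau\}$ is comparable to $1/(R^\gamma+U_0)$, uniformly in $R$. We let $R\to0$.
\end{proof}

\subsection{The case $\alpha=1$}
Here \eqref{lower5} degenerates on collinear triples, so a one-dimensional measure can escape absorption by being flat. We use the upper density
\[
\vartheta_t(x):=\limsup_{r\to0}r^{-1}\mu_t(B_r(x))
\]
and the flatness coefficients
\[
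\omega_t(x,r):=\min_{|e|=1}\int_{\rd}\frac{|(z-x)\wedge e|^2}{\max\{r,|z-x|\}^3}\,d\mu_t(z),\qquad\omega_t(x):=\sup_{r>0}\omega_t(x,r).
\]
The function $\omega_t(x,r)$ is continuous in its arguments and nonincreasing in $r$.

We need two facts from \cite[Theorems 6.9 and 15.19]{M}. First, for a Borel set $E$ and $k>0$,
\begin{equation}\label{density}
\vartheta_t\ge k\text{ on }E\ \Rightarrow\ k\HH^1(E)\le C\mu_t(E),\qquad\vartheta_t\le k\text{ on }E\ \Rightarrow\ \mu_t(E)\le Ck\HH^1(E).
\end{equation}
Second, a Borel set $E$ with $\HH^1(E)<\infty$ is rectifiable provided that $\HH^1$-a.e.\ $x\in E$ has an approximate tangent line. This means that there is a unit vector $e$ such that, for every $\eps>0$,
\[
\HH^1\big(\{z\in E\cap B_r(x):|(z-x)\wedge e|>\eps|z-x|\}\big)=o(r)\qquad\text{as }r\to0 .
\]

\begin{proof}[\textbf{Proof of Theorem \ref{rect}}]
\emph{Step 1: the set $R_t:=\{\vartheta_t>0,\ \omega_t<\infty\}$ is countably $\HH^1$-rectifiable for every $t$.} Let $x\in R_t$. By compactness of the sphere and monotone convergence, there is a unit vector $e$ such that $f(z):=|(z-x)\wedge e|^2|z-x|^{-3}$ is $\mu_t$-integrable on $\rd\setminus\{x\}$. Hence
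\[
\mu_t\big(\{z\in B_r(x):|(z-x)\wedge e|>\eps|z-x|\}\big)\le\eps^{-2}r\int_{0<|z-x|<r}f\,d\mu_t=o(r).
\]
By \eqref{density}, the sets $E_k:=R_t\cap\{\vartheta_t\ge1/k\}$ satisfy $\HH^1\res E_k\le Ck\mu_t$. They have finite length and an approximate tangent line at each point, so they are rectifiable.

\emph{Step 2: surviving particles of positive density enter $R_t$.} The maps $X_{s,t}$ are Lipschitz, so the property $\vartheta_t(X_t(a))>0$ persists in time. Let $\sigma(a)\in[0,\infty]$ be the infimum of the times at which it holds. This is a Borel function, because the infimum can be taken over the rationals.

Let $\sigma(a)<t_1<t_2<\tau(a)$ and $r>0$, and put $r':=e^{\Lambda(t_2-t_1)}r$. If $r_{ab}(t_1)<r$, then $r_{ab}\le r'$ on $[t_1,t_2]$. By \eqref{dist} and \eqref{lower5}, on this interval
\[
\dot r_{ab}\le r_{ab}\big(\Lambda-c\,\omega_t(X_t(a),r')\big).
\]
We integrate this inequality and apply Proposition \ref{morrey} at time $t_2$. The result is
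\[
\mu_{t_1}(B_r(X_{t_1}(a)))\le\frac{C_1r'}{h_{t_2}(a)}\exp\Big(-c\int_{t_1}^{t_2}\omega_t(X_t(a),r')\,dt\Big).
\]
Divide by $r$ and let $r\to0$. Since $\vartheta_{t_1}(X_{t_1}(a))>0$, monotone convergence gives $\int_{t_1}^{t_2}\omega_t(X_t(a))\,dt<\infty$. Thus $X_t(a)\in R_t$ for a.e.\ $t\in(\sigma(a),\tau(a))$.

By Fubini's theorem, there is a countable dense set $D\subset(0,\infty)$ with the following property: for $\mu_0$-a.e.\ $a$, we have $X_s(a)\in R_s$ for all $s\in D\cap(\sigma(a),\tau(a))$.

\emph{Step 3: the decomposition.} Let $t$ satisfy $\mu_0(\{\tau=t\})=\mu_0(\{\sigma=t\})=0$. This excludes at most countably many times. We split $\mu_0$ into three parts.

The image under $X_t$ of the part on $\{\tau<t\}$ is purely atomic.

The image of the part on $\{\sigma<t<\tau\}$ is concentrated on $\bigcup_{s\in D,\,s<t}X_{s,t}(R_s)$, which is countably $\HH^1$-rectifiable. By Proposition \ref{morrey} it is also concentrated on $\{\vartheta_t<\infty\}$. It is therefore absolutely continuous with respect to $\HH^1$, by \eqref{density}.

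The image of the part on $\{\sigma>t,\ \tau>t\}$ is concentrated on $\{\vartheta_t=0\}$. By \eqref{density}, it vanishes on sets of finite length.
\end{proof}

\section{Examples on the sharpness of the hypotheses}\label{sec:ex}

\begin{example}\rm
Theorem \ref{structure} does not follow from convexity alone. The potential $W(x)=|x_1|$ is covered by the well-posedness theory of \cite{CLM}. Starting from the uniform measure on $[-1,1]^d$, the flow is $X_t(a)=((1-t)a_1,a_2,\dots,a_d)$ for $t\le1$. At time $1$ the solution is the uniform measure on a $(d-1)$-dimensional cube. This measure minimizes $\mathcal W$, so the solution stays there. We do not know whether Theorem \ref{structure} extends to potentials with finitely many singular points.
\end{example}

\begin{example}\rm
Theorem \ref{partial} fails for $p<p_c$. Choose $\beta$ with $d-\gamma<\beta<d/p$ and a sequence $(q_n)$ dense in the unit ball $B_1$. Let $\rho_0$ be a multiple of $\sum_n2^{-n}f(x-q_n)$, where $f(x)=|x|^{-\beta}\mathbf 1_{B_1}(x)$. Then $\rho_0\in L^p$ and $r^{-\gamma}\mu_0(B_r(q_n))\to\infty$ as $r\to0$. By Proposition \ref{morrey}, $\tau(q_n)=0$ for all $n$.

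For $t>0$ the atoms are therefore dense in $X_t(B_1)$. For small $t$ this set contains $B_{1/2}$, by Brouwer's theorem. Under {\it iv)} the same happens for $p=p_c$: take $f(x)=|x|^{\gamma-d}\mathbf 1_{B_1}(x)/\log(e/|x|)$ and apply Theorem \ref{lifetime}. Theorem \ref{structure} still applies to all these data.
\end{example}

\begin{example}\rm
Let $W=|x|$ and let $\mu_0$ be carried by a line. Denote by $Y_t(m)$, $0<m<1$, the quantile function of $\mu_t$ on that line. As long as there are no atoms, the particle with label $m$ has velocity $1-2m$.

If $\mu_0$ is uniform on a segment of length $2$, then $Y_t(m)=(1-t)(2m-1)$. On the segment we have $\tau=1$, although $U_0=\infty$ there. Hence Theorem \ref{lifetime} fails for $\alpha=1$, and the rectifiable part in Theorem \ref{rect} does occur.

Now let $Y$ be the quantile function of the middle-thirds Cantor measure, and take $Y_0(m)=Y(m)+2m-1$. Then $Y_t(m)=Y(m)+(1-t)(2m-1)$ for $t\le1$, so $\mu_1$ is the Cantor measure. Hence the exceptional times in Theorem \ref{rect} cannot be removed.
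\end{example}

\section{Appendix: higher regularity outside the singular set}

\begin{proof}[\textbf{Proof of Theorem \ref{partial}(d)}]
Fix an irrational number $\theta\in(0,1)$, and let $\chi\in C_c^\infty(\rd)$. Near the origin we have $|D^2W|\le C|x|^{-1}$ and $|D^3W|\le C|x|^{-2}$. Since $d\ge2$, the function $g:=\chi D^2W$ satisfies $\|g(\cdot+y)-g\|_{L^1}\le C|y|^\theta$, that is, $g\in B^\theta_{1,\infty}$. By the Littlewood--Paley characterization of H\"older spaces \cite[Chapter 2]{BCD}, convolution with $g$ maps $C^{k\theta}$ to $C^{(k+1)\theta}$ for every integer $k\ge0$. For $k=0$, the space $C^{k\theta}$ is to be read as $L^\infty$.

Let $\tau(a)>T$ and $x_t:=X_t(a)$. We claim that for every $k$ there is $\eps>0$ such that $\rho_t$ is bounded in $C^{k\theta}(B_\eps(x_t))$, uniformly for $t\in[0,T]$. For $k=0$ this is statement (c) with $p=\infty$.

Assume the claim for some $k$. Let $\zeta_t$ be a translate of a fixed smooth cutoff, supported in $B_\eps(x_t)$ and equal to $1$ on $B_{\eps/2}(x_t)$. Write
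\[
-v_t=\nabla W*(\zeta_t\rho_t)+\nabla W*((1-\zeta_t)\mu_t).
\]
The supports of the measures $\mu_t$ stay in a fixed ball. So the second term is smooth on $B_{\eps/4}(x_t)$, with uniform bounds. On the same ball, the gradient of the first term is $g*(\zeta_t\rho_t)$ for a suitable $\chi$. Hence $v_t$ is bounded in $C^{1+(k+1)\theta}(B_{\eps/4}(x_t))$.

Trajectories that start in a small ball $B_{\eps'}(a)$ remain in $B_{\eps/8}(x_t)$ for $t\le T$. By the regularity theory of ordinary differential equations, $X_t$ is bounded in $C^{1+(k+1)\theta}(B_{\eps'}(a))$, and its Jacobian is bounded below. By \eqref{keyest}, there is $\eps''>0$ such that $X_t^{-1}(B_{\eps''}(x_t))\subset B_{\eps'}(a)$ for all $t\le T$. On $B_{\eps''}(x_t)$ we have $\rho_t=(\rho_0/\det DX_t)\circ X_t^{-1}$, which is bounded in $C^{(k+1)\theta}$. This proves the claim for $k+1$.

Every point of $\rd\setminus\Sigma_T$ has the form $X_T(a)$ with $\tau(a)>T$. Therefore $\rho_T$ is smooth on this set.
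\end{proof}

\end{document}
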